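\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qst}[thm]{Question}
\newtheorem*{introthm}{Theorem (Theorem~\ref{main} and Proposition~\ref{sharp})}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Proj}{Proj}

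\title[Sharp Regularity Bounds and Weak Convexity]{Sharp Regularity Bounds from the First Maximal Shifts, and the Failure of Weak Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If an ideal defines a Cohen-Macaulay projective scheme of pure codimension $c$ and its first $s$ maximal graded shifts are at most $d$, then its regularity is $O(d^{1+(c-1)/s})$. This exponent does not depend on the number of variables, and it is optimal for every $s<p-c$, where $p$ is the projective dimension of the quotient ring. For $s=p-c-1$ and $s=p-c-2$ we find the optimal exponent for arbitrary ideals. The extremal examples give a negative answer to McCullough's question on weak convexity and rule out a linear regularity bound in terms of half of the syzygies.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is a field and $S=k[x_1,\ldots,x_n]$ is standard graded, with homogeneous maximal ideal $\m$. Modules are graded and finitely generated. The maximal graded shifts and the regularity of a module $M$ are
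\[T_i(M)=\sup\{j\mid \Tor_i^S(M,k)_j\neq0\},\qquad \reg(M)=\max_i\{T_i(M)-i\}.\]
For a homogeneous ideal $0\neq I\subseteq\m$ we write $c=\codim(I)$, $p=\pd(S/I)$ and $T_i=T_i(S/I)$. We study the following quantitative form of a question of Engheta (see \cite{M1}).

\begin{qst}\label{Q}
How large can $\reg(S/I)$ be if $T_1,\ldots,T_s$ are at most $d$?
\end{qst}

For $s=1$ and arbitrary $I$, the worst case is a power of $d$ whose exponent grows exponentially with $n$; see \cite{BM,BSt,CS}. Ullery \cite{U} showed that a large jump in the shifts can be postponed to any step of the resolution, provided enough steps follow it. In small dimension, however, the end of the resolution is tightly controlled by the middle.

\begin{thm}[Eisenbud-Huneke-Ulrich {\cite[Corollary 4.1]{EHU}}]
If $\dim(S/I)\le1$, then $T_n\le T_i+T_{n-i}$ for $0\le i\le n$.
\end{thm}

McCullough asked whether this \emph{weak convexity} holds for every ideal \cite[Question 5.1]{M1}. That would bound $T_p$ linearly by the first $\lceil p/2\rceil$ shifts. In \cite[Theorem 4.7]{M1} he bounded the regularity by a polynomial of degree $\lceil p/2\rceil$ in these shifts. He returned to the question in \cite{M2}, where he obtained a linear bound from the first $p-c$ shifts.

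\begin{thm}[McCullough {\cite[Corollary 3.7]{M2}}]\label{Mc}
For every $I$,
\[\reg(S/I)\le\max_{0\le i\le p-c}\{T_i+(p-i)T_1\}-p.\]
\end{thm}

Our main result describes what happens when fewer than $p-c$ shifts are known.

\begin{introthm}
Let $s\ge1$ and $h\in\{c,c+1\}$. Assume that
\begin{enumerate}
\item[(a)] $\pd_{S_\p}(S/I)_\p\le h$ for all homogeneous primes $\p\neq\m$, or that
\item[(b)] $s\ge p-h-1$.
\end{enumerate}
Then
\[\reg(S/I)\le 2^p\,T_1^{(h-1)/s}\max\{T_1,\ldots,T_s\}.\]
Whenever $s\le p-h-1$, this bound is attained, up to a factor depending only on $p$, by ideals with arbitrarily large $T_1$.
\end{introthm}

Condition (a) with $h=c$ says that $\Proj(S/I)$ is Cohen-Macaulay and equidimensional. For these ideals the answer to Question~\ref{Q} is therefore of order exactly $d^{1+(c-1)/s}$ for all $s<p-c$. Condition (b) asks nothing of the singularities. It shows that for $s=p-c-1$ and $s=p-c-2$ the answer among \emph{all} ideals is of order exactly $d^{(p-2)/s}$.

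The extremal ideals come from Ullery's construction. Her examples grow like $d^{(c-1)/s}$, and a different choice of input module gains the missing factor of $d$. This factor decides McCullough's question. We find an ideal in six variables with
\[(T_1,\ldots,T_6)=(37,55,73,145,146,147),\]
so that $T_6>T_3+T_3$. More generally, $T_p/(T_i+T_{p-i})$ is unbounded whenever $2\le c<i<p-c$, and for $c\ge2$ the number $p-c$ in Theorem~\ref{Mc} is the exact threshold for a linear bound. For Cohen-Macaulay equidimensional schemes, half of the shifts give a quadratic bound, and no smaller exponent works for all $p$.

We mention some related work. For $s=1$, linear bounds hold when the singularities are mild \cite{BEL,CU}. Chardin \cite{Ch} treats Cohen-Macaulay schemes under an additional complete intersection hypothesis, and Chardin and Fall \cite{CF} prove a bound of order $T_1^{c+1}$ when $\dim(S/I)\le2$. Our theorem lowers the latter to the optimal $T_1^c$. For larger $s$, Yang \cite{Y} studies $\m$-primary ideals with partially linear resolutions, and Caviglia and De Stefani \cite{CD} give bounds that do not involve $n$ but depend on the number of generators.

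The main theorem follows from a statement about modules, Theorem~\ref{module}: under the corresponding hypotheses, a module with $r$ generators has regularity $O(r^{1/s}d)$. We prove it in positive characteristic, by restricting Frobenius pullbacks of a syzygy bundle to all subvarieties of projective space. An induction on dimension shows that the relevant cohomology group on a subvariety is either zero or large, and an Euler characteristic shows that it is not large. Testing Frobenius pullbacks against all coherent sheaves is the idea behind Arapura's Frobenius amplitude \cite{A}, and Frobenius methods for regularity appear in \cite{CU}.

Section~\ref{prelim} contains the vanishing criterion and the construction of ideals. The upper bounds and the examples are in Section~\ref{results}.

\section{Preliminary Results}\label{prelim}

Through Proposition~\ref{descent}, the field $k$ is algebraically closed of positive characteristic, and $q$ and $Q$ denote powers of the characteristic. Set $\PP=\Proj(S)$. A \emph{subvariety} is an integral closed subscheme of $\PP$. We write $\cG^{[q]}$ for the pullback of a sheaf or complex $\cG$ on $\PP$ under the $q$th power absolute Frobenius map. This operation is exact because $\PP$ is regular. It commutes with tensor products, and $\cO(u)^{[q]}=\cO(qu)$.

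\begin{lem}\label{split}
Let $\cG$ be a coherent sheaf on $\PP$ and let $0\le b\le n(q-1)$. If $H^i(\cG^{[q]}(b))=0$, then $H^i(\cG)=0$.
\end{lem}

\begin{proof}
The monomials with all exponents less than $q$ form a basis of $S$ over its subring of $q$th powers, and one of them has degree $b$. So $\cO$ is a direct summand of the Frobenius pushforward of $\cO(b)$. Now apply the projection formula.
\end{proof}

Fix a vector bundle $\cZ$ on $\PP$ and an integer $s$ with $1\le s\le n-1$. Let $\rho_m$ be the infimum of the real numbers $\rho$ with the following property: for every coherent sheaf $\cG$ whose support has dimension at most $m$, and all $q$ large enough in terms of $\cG$,
\[H^i(\cZ^{[q]}\otimes\cG(t))=0\qquad\text{for all } i\ge s\text{ and }t\ge q\rho .\]
Every $\rho>\rho_m$ has this property, and $\rho_{s-1}=-\infty$. Here $q$ is chosen after $\cG$. The point of the next lemma is that, for divisors on a fixed subvariety, the order of these choices can be reversed.

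\begin{lem}\label{uniform}
Let $Y$ be a subvariety of dimension $m\ge s$ and let $\rho>\rho_{m-1}$. There is a constant $C$ such that for every $q$, every $t\ge q\rho+C$, and every form $g\notin I_Y$ of degree $e>0$, the multiplication map
\[g\colon H^i(Y,\cZ^{[q]}(t))\longrightarrow H^i(Y,\cZ^{[q]}(t+e))\]
is surjective for $i=s$ and bijective for $i>s$.
\end{lem}

\begin{proof}
Let $f_1,\ldots,f_l$ be forms generating $I_Y$, and let $\cL$ be a finite resolution of $\cO_Y$ by sums of line bundles $\cO(-a)$ with $0\le a\le a_Y$. Set $C=a_Y+\sum_j\deg(f_j)$. Fix $q$, $t$ and $g$, and let $D$ be the scheme $Y\cap V(g)$. It suffices to prove
\begin{equation}\label{onD}
H^i(\cZ^{[q]}\otimes\cO_D(t+e))=0\qquad\text{for } i\ge s.
\end{equation}

Let $\cK$ be the Koszul complex on $\PP$ of $g,f_1,\ldots,f_l$. We place $\cK$ and $\cL$ in nonpositive cohomological degrees. Given $Q$, call a bounded complex $\mathcal C$ \emph{$v$-good} if
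\[\mathbb H^i(\cZ^{[qQ]}\otimes\mathcal C(u))=0\qquad\text{for all } i\ge s\text{ and }u\ge v.\]
This property passes to extensions in the derived category, to direct summands, and to shifts $\mathcal C[j]$ with $j\ge0$. The homology sheaves of $\cK$ are supported on $D$, which has dimension $m-1$, and they do not depend on $Q$. We may therefore fix $Q$ so large that $\cK$ is $qQ\rho$-good.

For a nonzero form $f$ there are exact sequences
\[0\to(\cO/f)(-j\deg f)\to\cO/f^{j+1}\to\cO/f^j\to0.\]
Now $\cK^{[Q]}$ is the derived tensor product of $\cO/g^Q,\cO/f_1^Q,\ldots,\cO/f_l^Q$. Hence it is an iterated extension of complexes $\cK(-b)$ with $0\le b\le Q(e+\sum_j\deg f_j)$. It follows that $\cL^{[Q]}\otimes\cK^{[Q]}$ is $Q(q\rho+e+C)$-good.

By exactness of Frobenius, this complex is quasi-isomorphic to $(\cO_Y\otimes\cK)^{[Q]}$. The $f_j$ act as zero on $\cO_Y$, so $\cO_Y\otimes\cK$ has as a direct summand the complex $g\colon\cO_Y(-e)\to\cO_Y$, which resolves $\cO_D$. Thus $\cO_D^{[Q]}$ is $Q(q\rho+e+C)$-good. In particular
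\[H^i\big((\cZ^{[q]}\otimes\cO_D(t+e))^{[Q]}\big)=0\qquad\text{for } i\ge s,\]
and \eqref{onD} follows from Lemma~\ref{split}.
\end{proof}

We can now turn an estimate for the size of cohomology groups into a vanishing statement. We use Bertini's theorem in the form valid in every characteristic: a general hyperplane section of a subvariety of dimension at least two is a subvariety \cite{J}.

\begin{prop}\label{descent}
Let $d$ be an integer and let $\Theta>0$. Suppose that for every subvariety $Y$ of dimension $m\ge s$, and every integer $b$ large enough in terms of $Y$,
\begin{equation}\label{density}
\limsup_{q\to\infty}\frac{h^s(Y,\cZ^{[q]}(qd+b))}{q^m}\le\deg(Y)\frac{\Theta^m}{m!}.
\end{equation}
Then $H^i(\PP,\cZ(u))=0$ whenever $i\ge s$ and $u+n>d+(2^{n-s}-1)\Theta$.
\end{prop}

\begin{proof}
We show by induction on $m\ge s-1$ that
\begin{equation}\label{rho}
\rho_m\le d+(2^{m-s+1}-1)\Theta .
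\end{equation}
This is clear for $m=s-1$. Let $m\ge s$ and choose real numbers
\[\rho>d+(2^{m-s}-1)\Theta,\qquad\delta>\rho-d+\Theta.\]
The infimum of the possible sums $\rho+\delta$ is the right side of \eqref{rho}, so it is enough to prove $\rho_m\le\rho+\delta$.

Let $Y$ be a subvariety of dimension $m$. By induction $\rho>\rho_{m-1}$, so Lemma~\ref{uniform} provides a constant $C$. Put $t_1=\lceil q\rho+C\rceil$ and $e=\lceil q\delta\rceil$. Applying the lemma to a linear form and using Serre vanishing, we get $H^i(Y,\cZ^{[q]}(t))=0$ for $i>s$ and $t\ge t_1$.

To treat $H^s$, take successive general hyperplane sections
\[Y=Y_m\supset Y_{m-1}\supset\cdots\supset Y_{s-1}.\]
For $j\ge s$, the scheme $Y_j$ is a subvariety of dimension $j$ and degree $\deg(Y)$. Set $w_j(t)=h^s(Y_j,\cZ^{[q]}(t))$. Then $w_{s-1}=0$ and $w_j(t)\le w_j(t-1)+w_{j-1}(t)$. By Pascal's rule,
\[w_m(t_0+v)\le\sum_{j=s}^m\binom{v+m-j}{m-j}w_j(t_0)\qquad\text{for all $t_0$ and all } v\ge0.\]
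Take $t_0=qd+b$, with $b$ large enough for all of $Y_s,\ldots,Y_m$, and take $v=t_1-t_0=q(\rho-d)+O(1)$. Then \eqref{density} and the binomial theorem give
\[w_m(t_1)\le\deg(Y)\frac{(\rho-d+\Theta)^m}{m!}q^m+o(q^m).\]
By the choice of $\delta$, we conclude that
\begin{equation}\label{small}
w_m(t_1)<\dim_k(S/I_Y)_e\qquad\text{for } q\gg0.
\end{equation}

Suppose that $H^s(Y,\cZ^{[q]}(t_1+e))$ has a nonzero linear functional $\lambda$. By Lemma~\ref{uniform}, multiplication by any nonzero $g\in(S/I_Y)_e$ maps onto this space. So the linear map
\[(S/I_Y)_e\longrightarrow H^s(Y,\cZ^{[q]}(t_1))^*,\qquad g\mapsto\lambda\circ g,\]
is injective. For $q\gg0$ this contradicts \eqref{small}. Hence $H^s(Y,\cZ^{[q]}(t))$ vanishes for $t=t_1+e$, and by Lemma~\ref{uniform} it vanishes for all larger $t$.

Every coherent sheaf with support of dimension at most $m$ has a finite filtration whose quotients are twists of structure sheaves of subvarieties of dimension at most $m$. Since $t_1+e=q(\rho+\delta)+O(1)$ and $\rho_{m-1}<\rho$, we obtain $\rho_m\le\rho+\delta$. This proves \eqref{rho}.

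Finally, the given $u$ satisfies $u+n>\rho_{n-1}$. Therefore $H^i(\cZ^{[q]}(qu+n(q-1)))=0$ for $i\ge s$ and $q\gg0$, and Lemma~\ref{split} applies to $\cZ(u)$.
\end{proof}

From here on $k$ is arbitrary. The last preliminary is a form of Ullery's construction \cite{U}. We include the short proof because we need it over any field and for a slightly larger class of ideals $U$.

\begin{lem}\label{embed}
Let $S=A[y_1,\ldots,y_h]$, where $A$ is a standard graded polynomial ring. Let $U\subset S$ be an ideal with a linear resolution, minimally generated by $\mu$ forms of degree $e\ge1$ in the $y_j$. Let $L$ be an $A$-module generated by at most $\mu$ elements of degree $0$, regarded as an $S$-module killed by the $y_j$. Then there is a homogeneous ideal $I\subseteq U$ with $\sqrt I=\sqrt U$ and $U/I\cong L(-e)$. Moreover, $T_i(S/I)=e+T_i(L)$ whenever $T_i(L)>i$, all shifts being taken over $S$.
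\end{lem}

\begin{proof}
We have $U/(y_1,\ldots,y_h)U\cong A(-e)^\mu$, which maps onto $L(-e)$. Let $I$ be the kernel of $U\to L(-e)$. It contains $U^2$, and there is an exact sequence
\[0\to L(-e)\to S/I\to S/U\to0.\]
Both $\Tor_i^S(S/U,k)$ and $\Tor_{i+1}^S(S/U,k)$ vanish in degrees greater than $e+i$. In those degrees $\Tor_i^S(L(-e),k)\cong\Tor_i^S(S/I,k)$.
\end{proof}

\section{Main Results}\label{results}

The first shifts of a module do not by themselves bound its regularity, because every increasing sequence of integers is the degree sequence of a pure resolution \cite{ES}. We begin by showing that a large jump after $s$ steps requires many generators.

\begin{thm}\label{module}
Let $M$ be a nonzero $S$-module generated by at most $r$ elements of nonnegative degree. Let $s,d\ge1$ be integers with $T_i(M)\le d$ for $0\le i\le s$. Assume that
\begin{enumerate}
\item[(a)] $\Ext^j_S(M,S)$ has finite length for all $j\ge2$, or that
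\item[(b)] $n\le s+2$.
\end{enumerate}
Then $\reg(M)\le2^nr^{1/s}d$.
\end{thm}

\begin{proof}
If $s\ge n$, then $\reg(M)\le d$, so assume $s\le n-1$. Let $F_\bullet$ be the minimal free resolution of $M$, with graded Betti numbers $\beta_{ij}$, and set $R=r^{1/s}d$.

We may assume that $k$ is algebraically closed of positive characteristic. Indeed, in characteristic zero $F_\bullet$ is defined over a finitely generated $\mathbb Z$-subalgebra of $k$. By generic freeness, after inverting one element we may assume that the cokernels of the differentials of $F_\bullet$ and of its dual are free over this algebra. Reduction modulo a maximal ideal then preserves the graded Betti numbers of $M$ and the Hilbert functions of the modules $\Ext^j_S(M,S)$. So does extension of the field.

Let $Z=\ker(F_s\to F_{s-1})$. Write $\cM$, $\cF_i$ and $\cZ$ for the sheaves associated to $M$, $F_i$ and $Z$, and let $\cN=\ker(\cF_0\to\cM)$. In case (a), $\cN$ is locally free, hence so is $\cZ$. In case (b), $\cZ$ is locally free because it is an $(s+1)$st syzygy and $\dim\PP\le s+1$. We will verify \eqref{density} with $\Theta=2R$.

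Let $Y$ be a subvariety of dimension $m\ge s$. Then $\cN^{[q]}$ and $\cO_Y$ have no higher Tor sheaves. This is clear in case (a). In case (b), $Y$ is either $\PP$ or a hypersurface, and $\cN^{[q]}\subseteq\cF_0^{[q]}$ is torsion-free. So the resolution $\cF^{[q]}_{\ge1}$ of $\cN^{[q]}$ remains exact on $Y$, as does
\[0\to\cZ^{[q]}\to\cF_s^{[q]}\to\cdots\to\cF_1^{[q]}\to\cN^{[q]}\to0.\]
Let $b$ be so large that $\cO_Y(u)$ has no higher cohomology for $u\ge b$, and put $t=qd+b$. For $i\le s$ the sheaves $\cF_i^{[q]}(t)$ have no higher cohomology on $Y$. Thus the connecting map
\begin{equation}\label{connect}
H^j(Y,\cN^{[q]}(t))\longrightarrow H^{j+s}(Y,\cZ^{[q]}(t))
\end{equation}
is surjective for $j=0$ and bijective for $j>0$. It therefore suffices to bound $h^0(Y,\cN^{[q]}(t))$.

\emph{Suppose first that $m=s$.} By \eqref{connect}, $\cN^{[q]}(t)$ has no higher cohomology on $Y$. Computing its Euler characteristic from $\cF^{[q]}_{\ge1}$ gives
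\begin{gather*}
h^0(Y,\cN^{[q]}(t))=\deg(Y)\,\frac{\kappa}{s!}\,q^s+O(q^{s-1}),\\
\text{where}\quad\kappa=\sum_{i\ge1}\sum_j(-1)^{i-1}\beta_{ij}(d-j)^s.
\end{gather*}
The number $\kappa$ does not depend on $Y$, so we may estimate it on a general linear space $Y'$ of dimension $s$. Along $Y'$, the linear forms defining it are a regular sequence on the nonzero stalks of $\cM$. Their $q$th powers are then regular on the stalks of $\cM^{[q]}$, and hence so are the forms themselves. Thus $\cN^{[q]}\to\cF_0^{[q]}$ remains injective on $Y'$. Comparing sections gives $\kappa\le\sum_j\beta_{0j}(d-j)^s\le R^s$. Consequently
\begin{equation}\label{base}
h^0(Y,\cN^{[q]}(t))\le\deg(Y)\frac{(Rq)^s}{s!}+o(q^s)\qquad\text{when }\dim Y=s.
\end{equation}

\emph{Now suppose that $m>s$.} In case (b) we have $Y=\PP$, and
\[h^0(\cN^{[q]}(t))\le h^0(\cF_0^{[q]}(t))\le\frac{r(dq)^m}{m!}+o(q^m).\]
This is enough, since $rd^m\le R^m$.

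In case (a), take general hyperplane sections $Y=Y_m\supset\cdots\supset Y_s$, and require $b$ to be large enough for $Y_s$ as well. Set $z_j(u)=h^0(Y_j,\cN^{[q]}(u))$. As $\cN^{[q]}$ is a vector bundle and $Y_j$ is integral of positive dimension, $z_j$ is nondecreasing and vanishes for $u\ll0$. If $z_s(t-v)\neq0$ with $v\ge0$, then multiplying a nonzero section by forms of degree $v$ shows that $\dim_k(S/I_{Y_s})_v\le z_s(t)$. By \eqref{base}, there is therefore an integer $v_0=Rq+o(q)$ with $z_s(t-v)=0$ for $v>v_0$. Summing the inequalities $z_j(u)\le z_j(u-1)+z_{j-1}(u)$, we find
\[z_m(t)\le\binom{v_0+m-s}{m-s}z_s(t)\le\deg(Y)\binom ms\frac{(Rq)^m}{m!}+o(q^m).\]
Since $\binom ms\le2^m$, this completes the proof of \eqref{density} with $\Theta=2R$.

We have $d+(2^{n-s}-1)\,2R\le2^nR$. Let $u+n>2^nR$. Then $u+n>d$, so all local cohomology of $F_0,\ldots,F_s$ vanishes in degree $u$. Proposition~\ref{descent} now gives
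\[H^j_\m(M)_u\cong H_\m^{j+s+1}(Z)_u\cong H^{j+s}(\PP,\cZ(u))=0\qquad\text{for all } j\ge0.\]
Hence $\reg(M)=\max\{u+j\mid H^j_\m(M)_u\neq0\}\le2^nR$.
\end{proof}

To pass to ideals, we regard $S/I$ as a module over a polynomial subring. Hypothesis (a) of Theorem~\ref{module} allows local projective dimension one. In the case $h=c$ we can therefore stop one variable short of a Noether normalization, and this is what makes the exponent sharp.

\begin{thm}\label{main}
Let $0\neq I\subseteq\m$ be a homogeneous ideal with $c=\codim(I)$, $p=\pd(S/I)$ and $T_i=T_i(S/I)$. Let $s\ge1$ and $1\le h\le c+1$. Assume that
\begin{enumerate}
\item[(a)] $\pd_{S_\p}(S/I)_\p\le h$ for all homogeneous primes $\p\neq\m$, or that
\item[(b)] $s\ge p-h-1$.
\end{enumerate}
Then
\[\reg(S/I)\le2^p\,T_1^{(h-1)/s}\max\{T_1,\ldots,T_s\}.\]
\end{thm}

\begin{proof}
Put $M=S/I$ and $d=\max\{T_1,\ldots,T_s\}$. Condition (a) means that $\Ext_S^j(M,S)$ has finite length for $j>h$. We may assume that $k$ is infinite. Factoring out a linear form $x$ that is regular on $M$ preserves the Betti numbers and the codimension. It also preserves (a), because $\Ext^j_{S/(x)}(M/xM,S/(x))\cong\Ext_S^j(M,S/(x))$. So we may assume $n=p$.

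Since $h-1\le c$, the ideal $I$ contains a regular sequence $\mathbf f=f_1,\ldots,f_{h-1}$ of forms of degree $T_1$. Complete it to a system of parameters of $S$ by linear forms $\mathbf z=z_1,\ldots,z_{n-h+1}$, and let $A=k[\mathbf z]$. The ring $B=S/(\mathbf f,\mathbf z)$ has length $T_1^{h-1}$ and top degree $(h-1)(T_1-1)$. In particular, $M$ is generated over $A$ by at most $T_1^{h-1}$ elements of nonnegative degree.

As $\mathbf f$ kills $M$, the Koszul homology $H_i(\mathbf z;M)=\Tor_i^A(M,k)$ is a graded direct summand of $H_i(\mathbf f,\mathbf z;M)=\Tor_i^S(M,B)$. The latter is a subquotient of $F_i\otimes_SB$, where $F_\bullet$ is the minimal $S$-free resolution of $M$. So for $0\le i\le s$ the $i$th maximal shift of $M$ over $A$ is at most
\[T_i+(h-1)(T_1-1)\le hd.\]

The local cohomology of $M$, and hence its regularity, is the same over $A$ as over $S$. By local duality, $\Ext_A^j(M,A)$ has finite length exactly when $\Ext_S^{j+h-1}(M,S)$ does. So (a) implies hypothesis (a) of Theorem~\ref{module} over $A$. Likewise (b) says that $\dim A\le s+2$. That theorem gives
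\[\reg(M)\le2^{p-h+1}\,T_1^{(h-1)/s}\,hd,\]
and $h\le2^{h-1}$.
\end{proof}

We next construct ideals that meet this bound.

\begin{prop}\label{sharp}
Let $c,s\ge1$, $h\in\{c,c+1\}$ and $p\ge h+s+1$. Let $a\ge2$ and $e,\ell\ge1$ be integers with
\begin{equation}\label{room}
\binom{\ell+s-1}{s}\le\binom{e+h-1}{h-1}-(h-c).
\end{equation}
Over any field there is an ideal $I$ in $p$ variables, with $\codim(I)=c$ and $\pd(S/I)=p$, that satisfies condition \emph{(a)} of Theorem~\ref{main} and has
\[T_i=\begin{cases}e+ia&\text{if }1\le i\le s,\\ e+(\ell+s)a+i-s-1&\text{if }s<i\le p.\end{cases}\]
In particular, there is an $\varepsilon>0$ depending only on $p$ such that for every $a\ge2$ one of these ideals has
\[\max\{T_1,\ldots,T_s\}=(s+1)a\qquad\text{and}\qquad\reg(S/I)\ge\varepsilon\,a^{1+(h-1)/s}.\]
\end{prop}

\begin{proof}
Let $A=k[z_1,\ldots,z_{p-h}]$ and $S=A[y_1,\ldots,y_h]$, and set
\[U=(y_1,\ldots,y_c)(y_1,\ldots,y_h)^{e-1}.\]
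This ideal has codimension $c$, and $\pd(S/U)\le h$. It is a stable monomial ideal generated in one degree, so its resolution is linear \cite{EK}. Its number of generators is the right side of \eqref{room}.

Over $A'=k[z_1,\ldots,z_{s+1}]$, the module $A'/(z_1,\ldots,z_{s+1})^\ell$ has a pure resolution with shifts $0,\ell,\ell+1,\ldots,\ell+s$. The dual complex, suitably twisted, resolves a module of finite length with $\binom{\ell+s-1}{s}$ generators and shifts $0,1,\ldots,s,\ell+s$. Apply the flat substitution $z_j\mapsto z_j^a$. We obtain a module $L$ of finite length with the same number of generators and with shifts
\[0,\ a,\ 2a,\ \ldots,\ sa,\ (\ell+s)a.\]
Let the other $p-s-1$ variables of $S$ act on $L$ as zero. This tensors the resolution with their Koszul complex. So over $S$ we have $T_i(L)=ia$ for $i\le s$, and $T_i(L)=(\ell+s)a+i-s-1$ for $s<i\le p$.

By \eqref{room}, Lemma~\ref{embed} applies and yields an ideal $I$ with the stated codimension and shifts. Condition (a) holds because $U/I$ has finite length.

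For the last assertion take $e=a$ and the largest $\ell$ allowed by \eqref{room}. Then $\ell\ge\varepsilon a^{(h-1)/s}$ for a suitable $\varepsilon>0$, and $\reg(S/I)\ge T_p-p\ge\ell a$.
\end{proof}

The modules $L$ also show that the factor $r^{1/s}d$ in Theorem~\ref{module} is optimal. A small instance of the proposition already answers \cite[Question 5.1]{M1}.

\begin{ex}
Take $c=h=2$, $s=3$, $p=6$, $\ell=4$, $e=19$ and $a=18$. Both sides of \eqref{room} equal $20$. The module $L$ has $20$ generators and shifts $0,18,36,54,126$ over $k[z_1,\ldots,z_4]$. The ideal $I\subset k[z_1,\ldots,z_4,y_1,y_2]$ is the kernel of the map $(y_1,y_2)^{19}\to L(-19)$ that sends the $20$ monomial generators to the generators of $L$. Then
\[(T_1,\ldots,T_6)=(37,55,73,145,146,147),\]
so $T_6=147>146=T_3+T_3$.
\end{ex}

Multiplying the right side by a constant does not repair the inequality.

\begin{cor}\label{false}
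Fix $c\ge2$ and $p\ge c+2$. Among ideals $I$ in $p$ variables with $\codim(I)=c$ and $\pd(S/I)=p$, the ratio
\[T_p\,/\max\{T_1,\ldots,T_{p-c-1}\}\]
is unbounded. Consequently:
\begin{enumerate}
\item $T_p/(T_i+T_{p-i})$ is unbounded whenever $c<i<p-c$.
\item For each $p\ge6$, neither $T_p$ nor $\reg(S/I)$ is bounded by a linear function of $T_1,\ldots,T_{\lceil p/2\rceil}$.
\end{enumerate}
\end{cor}

\begin{proof}
Apply Proposition~\ref{sharp} with $h=c$ and $s=p-c-1$, and let $a\to\infty$. In (1), both $i$ and $p-i$ are at most $s$. In (2), take $c=2$ and note that $\lceil p/2\rceil\le p-3$.
\end{proof}

\begin{rmk}
The failure does not depend on $\m$ being an associated prime. Take $h=c\ge2$ and $A=k[z_1,\ldots,z_{s+2}]$. Construct $L$ as above with $s+1$ in place of $s$, and apply Lemma~\ref{embed} to its first syzygy module over $A$, twisted to be generated in degree $0$. That module has shifts $0,a,\ldots,sa,(\ell+s)a$, has depth one, and is free on the punctured spectrum of $A$. Its number of generators does not depend on $a$, so for large $a$ we may take $e=a$. The resulting ideal is saturated and defines a Cohen-Macaulay equidimensional scheme. Its shifts are those of Proposition~\ref{sharp} with $p=c+s+1$. For $c=2$, $s=3$ and $\ell$ large, this gives a nonreduced Cohen-Macaulay fourfold in $\PP^6$ whose saturated ideal violates weak convexity.
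\end{rmk}

We record two special cases of Theorem~\ref{main}. The first continues Theorem~\ref{Mc} for two more steps and holds for every ideal.

\begin{cor}
Let $s\in\{p-c-1,\,p-c-2\}$ be positive, and let $d=\max\{T_1,\ldots,T_s\}$. Then
\[\reg(S/I)\le2^p\,d^{(p-2)/s}.\]
For each such $p$, $c$ and $s$ the exponent is optimal.
\end{cor}

\begin{proof}
Use Theorem~\ref{main}(b) and Proposition~\ref{sharp} with $h=p-s-1$.
\end{proof}

The second takes the place of the linear bound that weak convexity would have supplied.

\begin{cor}
If $\Proj(S/I)$ is Cohen-Macaulay and equidimensional, then
\[\reg(S/I)\le2^p\,T_1\max\{T_1,\ldots,T_{\lceil p/2\rceil}\}.\]
There is no $\alpha<2$ for which all such ideals satisfy a bound of the form $C(p)\max\{T_1,\ldots,T_{\lceil p/2\rceil}\}^\alpha$.
\end{cor}

\begin{proof}
Let $s=\lceil p/2\rceil$. If $c\le s+1$, use Theorem~\ref{main}(a) with $h=c$. Otherwise use Theorem~\ref{main}(b) with $h=s+1$. In both cases $(h-1)/s\le1$. For $p=2s\ge4$ and $h=c=s-1$, Proposition~\ref{sharp} gives the exponent $2-2/s$, which tends to $2$.
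\end{proof}

Some hypothesis such as (a) or (b) is needed in Theorem~\ref{main}: multiplying the ideals of \cite{BSt} by a variable gives ideals with $c=1$ and doubly exponential regularity. We have not determined the optimal exponent for arbitrary ideals when $s<p-c-2$, and we have not tried to optimize the factor $2^p$.

\begin{thebibliography}{EHU}

\bibitem[A]{A} D. Arapura, \emph{Frobenius amplitude and strong vanishing theorems for vector bundles}, with an appendix by D. S. Keeler, Duke Math. J. {\bf 121} (2004), 231--267.

\bibitem[BM]{BM} D. Bayer and D. Mumford, \emph{What can be computed in algebraic geometry?}, Computational Algebraic Geometry and Commutative Algebra, Sympos. Math. XXXIV, Cambridge Univ. Press, 1993, 1--48.

\bibitem[BSt]{BSt} D. Bayer and M. Stillman, \emph{On the complexity of computing syzygies}, J. Symbolic Comput. {\bf 6} (1988), 135--147.

\bibitem[BEL]{BEL} A. Bertram, L. Ein and R. Lazarsfeld, \emph{Vanishing theorems, a theorem of Severi, and the equations defining projective varieties}, J. Amer. Math. Soc. {\bf 4} (1991), 587--602.

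\bibitem[CD]{CD} G. Caviglia and A. De Stefani, \emph{Uniform bounds on projective dimension and Castelnuovo-Mumford regularity}, arXiv:2409.12787.

\bibitem[CS]{CS} G. Caviglia and E. Sbarra, \emph{Characteristic-free bounds for the Castelnuovo-Mumford regularity}, Compos. Math. {\bf 141} (2005), 1365--1373.

\bibitem[Ch]{Ch} M. Chardin, \emph{Cohomology of projective schemes: from annihilators to vanishing}, arXiv:math/0209338.

\bibitem[CF]{CF} M. Chardin and A. L. Fall, \emph{Sur la r\'egularit\'e de Castelnuovo-Mumford des id\'eaux, en dimension 2}, C. R. Math. Acad. Sci. Paris {\bf 341} (2005), 233--238.

\bibitem[CU]{CU} M. Chardin and B. Ulrich, \emph{Liaison and Castelnuovo-Mumford regularity}, Amer. J. Math. {\bf 124} (2002), 1103--1124.

\bibitem[EHU]{EHU} D. Eisenbud, C. Huneke and B. Ulrich, \emph{The regularity of Tor and graded Betti numbers}, Amer. J. Math. {\bf 128} (2006), 573--605.

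\bibitem[ES]{ES} D. Eisenbud and F.-O. Schreyer, \emph{Betti numbers of graded modules and cohomology of vector bundles}, J. Amer. Math. Soc. {\bf 22} (2009), 859--888.

\bibitem[EK]{EK} S. Eliahou and M. Kervaire, \emph{Minimal resolutions of some monomial ideals}, J. Algebra {\bf 129} (1990), 1--25.

\bibitem[J]{J} J.-P. Jouanolou, \emph{Th\'eor\`emes de Bertini et applications}, Progr. Math. {\bf 42}, Birkh\"auser, 1983.

\bibitem[M1]{M1} J. McCullough, \emph{A polynomial bound on the regularity of an ideal in terms of half of the syzygies}, Math. Res. Lett. {\bf 19} (2012), 555--565.

\bibitem[M2]{M2} J. McCullough, \emph{On the maximal graded shifts of ideals and modules}, arXiv:1801.08194.

\bibitem[U]{U} B. Ullery, \emph{Designer ideals with high Castelnuovo-Mumford regularity}, Math. Res. Lett. {\bf 21} (2014), 1215--1225.

\bibitem[Y]{Y} F. Yang, \emph{Higher syzygy bundles and the Eisenbud-Huneke-Ulrich conjecture}, arXiv:2606.14596.

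\end{thebibliography}

\end{document}
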